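\documentclass{amsart}

\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\numberwithin{equation}{section}

\newcommand{\GL}{\operatorname{GL}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\ve}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title[Congruence over polynomial rings]{A short solution of the
congruence problem for hermitian and skew-hermitian polynomial matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Give $F[t]$ the involution $t\mapsto-t$, where $F$ is algebraically
closed and not of characteristic $2$. \DJ okovi\'c and Szechtman proved
that a hermitian or skew-hermitian matrix over this ring splits, up to
congruence, into blocks of size one and blocks of size two with zero
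diagonal, and that its invariant factors determine its congruence class.
We derive both theorems from the solvability of one equation in two
unknowns. The hermitian case follows at once, and the skew-hermitian
case is reduced to it by a Schur complement.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $F$ is an algebraically closed field in which $2\ne0$, and
$R=F[t]$. For $a\in R$ put $a^*(t)=a(-t)$. Call $a$ \emph{even} if
$a^*=a$, \emph{odd} if $a^*=-a$, and \emph{homogeneous} in either case.
For a matrix $A$ over $R$, we obtain $A^*$ by transposing and applying
${}^*$ to each entry. A matrix $A\in M_n(R)$ is \emph{hermitian} when
$A^*=A$ and \emph{skew-hermitian} when $A^*=-A$. The matrices $S^*AS$
with $S\in\GL_n(R)$ are \emph{congruent} to $A$, and the matrices $SAT$
with $S,T\in\GL_n(R)$ are \emph{equivalent} to $A$.

The following question is due to V.G. Kac, who asked it for the complex
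field (see \cite{DS}, and \cite{BKL} for the background in conformal
algebras).

\emph{Does each congruence class of hermitian or skew-hermitian matrices
over $R$ contain a block diagonal matrix whose blocks either have size
one, or have size two and zero diagonal?}

\DJ okovi\'c and Szechtman \cite{DS} showed that it does, and also that
equivalent hermitian (or skew-hermitian) matrices are congruent. Most of
their work goes into the skew-hermitian case. For $n=2$ they construct a
congruence by a long explicit computation. For larger $n$ they minimize
two degrees in succession and study families of elementary
transformations. A further lemma compares the resulting blocks. We know
of no other proof of their theorems, although there are related results
on the Smith forms of these matrices \cite{MMMM} and on congruence over
local rings \cite{CQS}.

Our purpose is to prove both results (Theorems \ref{kac} and
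\ref{equiv}) without any of these steps. Two observations make this
possible. First, if the entries of $A$ are coprime, the Smith normal form
supplies vectors $u,w$ with $u^*Aw=1$. A search for a vector of
prescribed length can then be confined to the span of $u$ and $w$,
whatever $n$ is. Second, in the skew-hermitian case it pays to look for a
vector $v$ with $v^*Av=t$ instead of an isotropic one. The hermitian case
provides $v$. Applied again, to $t$ times the Schur complement at $v$, it
splits off a block that depends only on the second invariant factor of
$A$. Singular matrices need no separate treatment.

Section 3 solves the one equation that we need. The method there is that
of \cite[Proposition 3.1]{DS}, rearranged and given in full, and the
Schur complement is of course classical. What is new is the reduction of
everything else to this equation, which is carried out in Section 4. We
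recover the canonical form in Section 5 and weaken the hypothesis on $F$
in Section 6. No result of \cite{DS} is used in the proofs.

\section{Preliminaries}

We use the basic theory of modules over the principal ideal domain $R$.
Submodules of $R^n$ are free, and a vector with coprime coordinates
belongs to a basis of $R^n$. Each $A\in M_n(R)$ is equivalent to exactly
one matrix $\diag(f_1,\ldots,f_n)$ in which every $f_i$ is monic or zero
and $f_i\mid f_{i+1}$. This is the Smith normal form of $A$, and the
$f_i$ are its \emph{invariant factors}.

Let $A\ne0$ be hermitian or skew-hermitian, and write $\ip vw=v^*Aw$ for
column vectors $v,w\in R^n$. The entries of $A$ generate the ideal
$Rf_1$, and we call $A$ \emph{primitive} if $f_1=1$. This ideal is stable
under ${}^*$, so $f_1$ is homogeneous. Hence $f_1^{-1}A$ is primitive and
is again hermitian or skew-hermitian.

If $A$ is primitive, some $SAT$ has $1$ in its upper left corner. The
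first columns of $S^*$ and $T$ are then vectors $u,w\in R^n$ with
\begin{equation}\label{pair}
\ip uw=1.
\end{equation}

Every even polynomial is a \emph{norm}, that is, of the form $yy^*$.
Indeed, it can be written as
\begin{equation}\label{norm}
\gamma^2\prod_i(\lambda_i^2-t^2)=yy^*,\qquad
y=\gamma\prod_i(\lambda_i-t),
\end{equation}
with $\gamma,\lambda_i\in F$. The freedom in the signs of the $\lambda_i$
gives the following lemma, where $(p,q)$ denotes the ideal $Rp+Rq$.

\begin{lemma}\label{signs}
Let $b,m\in R$, with $m$ even and $m(0)\ne0$. Then $m=yy^*$ for some
$y\in R$ such that $(by,b^*y^*)=(b,b^*)$.
\end{lemma}

\begin{proof}
We may suppose that $b\ne0$. From each pair $\{\lambda,-\lambda\}$ of
roots of $m$ select one member $\lambda$ with
$\ord_\lambda b\ge\ord_{-\lambda}b$, and use only selected roots as the
$\lambda_i$ in \eqref{norm}. At any $\mu\in F$, the order of vanishing of
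$\gcd(b,b^*)$ is $\min(\ord_\mu b,\ord_{-\mu}b)$. By our selection,
replacing $b$ with $by$ changes none of these minima.
\end{proof}

Following \cite{DS}, call $p\in R$ \emph{pure} if $(p,p^*)=R$. The case
$b=1$ of the lemma says that an even polynomial which does not vanish at
$0$ is the norm of a pure one.

\section{The binary equation}

\begin{proposition}\label{binary}
For all even $a,c\in R$ there are $x,y\in R$ such that
\begin{equation}\label{eq}
axx^*+x^*y+xy^*+cyy^*=1.
\end{equation}
\end{proposition}

\begin{proof}
We must show that the hermitian form with matrix
$G=\left(\begin{smallmatrix}a&1\\1&c\end{smallmatrix}\right)$ takes the
value $1$ at some vector. Write $1-ac=\delta\delta^*$. The value at
$(x,y)=(\delta-1,a)$ is $a(\delta\delta^*-1+ac)=0$, so there is a nonzero
isotropic vector; if $a=0$, use $(1,0)$ instead. Divide this vector by
the gcd of its coordinates and complete it to a basis. This shows that
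$G$ is congruent to a matrix
$\left(\begin{smallmatrix}0&b\\b^*&k\end{smallmatrix}\right)$ with $k$
even. It therefore suffices to solve
\begin{equation}\label{eq2}
x^*by+xb^*y^*+kyy^*=1.
\end{equation}

As $G$ is primitive, $b$, $b^*$ and $k$ generate $R$. Choose $m\in R$
with $1-km\in(b,b^*)$. Replacing $m$ with $(m+m^*)/2$, we make $m$ even.
If $m(0)=0$, then $b(0)\ne0$, and we replace $m$ with $m+bb^*$. Now Lemma
\ref{signs} gives $m=yy^*$ and
\[
1-kyy^*=\xi by+\eta b^*y^*
\]
for some $\xi,\eta\in R$. Averaging this identity with its image under
${}^*$, we obtain \eqref{eq2} with $x=(\xi^*+\eta)/2$.
\end{proof}

\section{From equivalence to congruence}

Both theorems will follow by induction once we can split one block off a
primitive matrix. We do this first for hermitian matrices.

\begin{proposition}\label{herm}
Let $A\in M_n(R)$ be hermitian and primitive. Then $\ip vv=1$ for some
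$v\in R^n$, and $A$ is congruent to $(1)\oplus D$ for some hermitian $D$.
\end{proposition}

\begin{proof}
Take $u,w$ as in \eqref{pair}, and put $a=\ip uu$ and $c=\ip ww$. For
$v=xu+yw$, the value $\ip vv$ is the left side of \eqref{eq}, so we can
make it $1$. Then $s-\ip vs v$ is orthogonal to $v$ for every $s\in R^n$.
Hence $R^n=Rv\oplus v^\perp$, and $v^\perp$ is free.
\end{proof}

For an even polynomial $d$ with $d(0)=1$, define
\[
B_d=\begin{pmatrix}t&1\\-1&(d-1)/t\end{pmatrix}.
\]
This matrix is skew-hermitian and primitive, and $\det B_d=d$. In
particular it is equivalent to $\diag(1,d)$. (Matrices of this shape
serve as test examples in \cite[Section 6]{DS}.)

\begin{proposition}\label{skew}
Let $A\in M_n(R)$ be skew-hermitian and primitive. Then $A$ is congruent
to $B_d\oplus D$, where $d$ is even, $d(0)=1$, and $D$ is a
skew-hermitian matrix, possibly empty, whose entries are divisible by
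$d$.
\end{proposition}

\begin{proof}
Take $u,w$ as in \eqref{pair}. Then $\ip wu=-1$, and we have $\ip uu=ta$
and $\ip ww=tc$ with $a,c$ even. For $v=xu+tyw$,
\[
\ip vv=t\,(axx^*+x^*y+xy^*-t^2cyy^*).
\]
By Proposition \ref{binary} we can choose $x,y$ so that the expression in
parentheses is $1$. Thus $\ip vv=t$. Evaluating that expression at $0$
shows that $x(0)\ne0$, so $\ip vw=x^*-t^2cy^*$ does not vanish at $0$.

Consider the hermitian matrix $H=tA+(v^*A)^*(v^*A)$. Its form is
\[
[s,s']=t\ip s{s'}+\ip vs^*\ip v{s'}.
\]
We have $[v,s]=0$ for all $s$, while $[w,w]$ does not vanish at $0$. The
first invariant factor of $H$ is therefore not divisible by $t$, and so
it is even. Let $d$ be its scalar multiple with $d(0)=1$. Proposition
\ref{herm}, applied to $d^{-1}H$, gives a vector $z$ with $[z,z]=d$.

Evaluation at $0$ shows that $\ip vz(0)=\pm1$. After changing the sign of
$z$ if necessary, write $\ip vz=1+tq$ and replace $z$ with $z-qv$. This
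does not affect $[z,z]$, and now $\ip vz=1$. Consequently
\begin{equation}\label{zs}
[z,s]=t\ip zs+\ip vs\qquad(s\in R^n).
\end{equation}
Taking $s=z$, we see that the Gram matrix of $v,z$ for
$\ip{\cdot}{\cdot}$ is $B_d$.

Let $M=\{s\in R^n:\ip vs=\ip zs=0\}$. Given $s\in R^n$, put
\[
s_1=s-\frac{[z,s]}{d}\,z,\qquad s_2=s_1+\ip z{s_1}v.
\]
These vectors lie in $R^n$ because $d$ divides $H$. We have
$[z,s_2]=[z,s_1]=0$, and $\ip z{s_2}=0$ because $\ip zv=-1$. So
$s_2\in M$ by \eqref{zs}. Thus $R^n=Rv+Rz+M$, and the sum is direct since
$\det B_d\ne0$. Finally, for $s,s'\in M$ the polynomial
$t\ip s{s'}=[s,s']$ is divisible by $d$, and hence so is $\ip s{s'}$. We
take for $D$ the Gram matrix of a basis of $M$.
\end{proof}

Kac's question can now be answered.

\begin{theorem}[{\cite[Theorem 4.3]{DS}}]\label{kac}
Every hermitian or skew-hermitian $A\in M_n(R)$ is congruent to a block
diagonal matrix in which each block either has size one, or has size two
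and zero diagonal.
\end{theorem}

\begin{proof}
We argue by induction on $n$. We may suppose that $A\ne0$ and, after
dividing by $f_1$, that $A$ is primitive. In view of Propositions
\ref{herm} and \ref{skew}, only the block $B_d$ needs attention. Write
$d=pp^*$ with $p$ pure. The matrix
\[
J_p=\begin{pmatrix}0&p\\-p^*&0\end{pmatrix}
\]
is skew-hermitian and primitive, so by Proposition \ref{skew} it is
congruent to some $B_e$. Comparing determinants, we find that $e$ is a
scalar multiple of $d$. Since $e(0)=d(0)=1$, we have $e=d$.
\end{proof}

The same two propositions give the classification.

\begin{theorem}[{\cite[Theorem 4.5]{DS}}]\label{equiv}
Two hermitian, or two skew-hermitian, matrices in $M_n(R)$ are congruent
if and only if they have the same invariant factors.
\end{theorem}

\begin{proof}
Congruent matrices are equivalent. For the converse, let $A$ and $A'$
both have the invariant factors $f_1,\ldots,f_n$, and use induction on
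$n$. If $f_1=0$, both matrices are zero. Otherwise we divide both by
$f_1$ and so assume that $f_1=1$; they are still both hermitian or both
skew-hermitian.

In the hermitian case, $A$ is congruent to $(1)\oplus D$, and the
invariant factors of $D$ are $f_2,\ldots,f_n$. In the skew-hermitian
case, $A$ is congruent to $B_d\oplus D$, which is equivalent to
$\diag(1,d)\oplus D$. Since $d$ divides $D$, it follows that
$d=f_2/f_2(0)$ and that the invariant factors of $D$ are
$f_3,\ldots,f_n$.

In either case, then, $A$ and $A'$ split off the same first block, and
the remaining summands have the same invariant factors. These summands
are congruent by the induction hypothesis.
\end{proof}

\section{The canonical form}

The content of \cite[Section 5]{DS} can be read off from the above.

\begin{theorem}\label{canon}
Let $\ve=\pm1$, and let $f_1,\ldots,f_n\in R$ be monic or zero, with
$f_i\mid f_{i+1}$. These are the invariant factors of some $A\in M_n(R)$
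with $A^*=\ve A$ if and only if the sequence can be cut into consecutive
pieces of the following two kinds:
\begin{itemize}
\item[(i)] one term $f_i$, with $f_i^*=\ve f_i$;
\item[(ii)] two terms $f_i,f_{i+1}$, with $f_i^*=-\ve f_i\ne0$ and
$f_{i+1}=f_ip_ip_i^*$ for some pure $p_i$.
\end{itemize}
Every such $A$ is congruent to the direct sum of the blocks $(f_i)$ for
the pieces of kind {\rm(i)} and the blocks $f_iJ_{p_i}$ for those of kind
{\rm(ii)}.
\end{theorem}

\begin{proof}
Let $A^*=\ve A$. If $A=0$, all pieces are of kind (i). Otherwise
$f_1^{-1}A$ is hermitian or skew-hermitian according as $f_1^*=\ve f_1$
or $f_1^*=-\ve f_1$. In the first case, the proof of Theorem \ref{equiv}
removes $f_1$ from the sequence. In the second it removes $f_1,f_2$,
where $f_2/f_1$ is even and nonzero at $0$, hence the norm of a pure
polynomial. What remains is the sequence of invariant factors of a
smaller matrix of the same sign $\ve$, so the cutting exists by
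induction.

Conversely, given a cutting, let $C$ be the stated direct sum. Then
$C^*=\ve C$. As $J_{p_i}$ is equivalent to $\diag(1,p_ip_i^*)$, the
invariant factors of $C$ are $f_1,\ldots,f_n$. The last assertion follows
from Theorem \ref{equiv}.
\end{proof}

The cutting is unique, because the parity of $f_i$ decides which kind of
piece can begin there. Note that the lower left entry of $J_{p_i}$ has a
minus sign for both values of $\ve$. The factor $\ve$ printed in that
position in the arXiv version of \cite[Theorem 5.2]{DS} should be $-1$.

\section{Remarks on other fields}

Let $F$ now be any field of characteristic different from $2$. It is
shown in \cite[Proposition 6.1]{DS} that Kac's question has a positive
answer over $F$ exactly when
\begin{itemize}
\item[(N)] every even polynomial in $F[t]$ is a norm.
\end{itemize}
Our proof covers all these fields. Algebraic closedness was used only to
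obtain (N) and Lemma \ref{signs}, and the lemma follows from (N) as
follows.

An irreducible $\pi$ with $\pi(0)\ne0$ is not an associate of $\pi^*$,
for otherwise it would be even, hence a norm, hence reducible. Assume
$b\ne0$ and start from any factorization $m=yy^*$. From each pair
$\{\pi,\pi^*\}$ of irreducible factors of $m$, taken up to scalars,
select one member whose multiplicity in $b$ is at least that of the
other. Replace every unselected factor of $y$ with its image under
${}^*$. This leaves $yy^*$ unchanged, and the comparison of
multiplicities made in Section 2 gives $(by,b^*y^*)=(b,b^*)$. Thus
Theorems \ref{kac}, \ref{equiv} and \ref{canon} hold whenever (N) does.

\end{document}
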